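\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assump}{Assumption}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Z}{\mathbb{Z}}

\title{The Exact Convergence Region of a General\\ Inertial Proximal Splitting Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the general inertial proximal splitting algorithm (GIPSA) for minimizing the sum of an $L$-smooth convex function and a closed convex function in a Hilbert space. The method has two inertia parameters $\alpha,\beta$ and a stepsize $\lambda$. Johnstone and Moulin gave sufficient conditions for its convergence. We give a necessary and sufficient condition, $\lambda L<\ell^*(\alpha,\beta)$. Under it the squared increments are summable and, if a minimizer exists, the iterates converge weakly and the objective gap is $o(1/k)$. The parameters may also vary slowly within this region. At the threshold the increments need not vanish, and above it the method cycles on a finite-dimensional problem.

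We then compute the threshold. It equals $2(1+\beta)/(1+2\alpha)$ exactly when $6\alpha\ge\beta^2+3\beta-1$. Elsewhere we enclose it between explicit bounds that differ by at most $4\%$, and we find it exactly on infinitely many open sets. For the proximal heavy-ball method the bound $2(1-\beta)$ is replaced by a threshold asymptotic to $8(1-\beta)$.
\end{abstract}

\section{Introduction}
Our subject is the composite problem
\begin{equation}\label{prob}
\underset{x\in\mathcal H}{\text{minimize}}\quad F(x)=f(x)+g(x),
\end{equation}
where $\mathcal H$ is a real Hilbert space, $f$ is convex and smooth, and $g$ is convex but possibly nonsmooth. The lasso and constrained smooth minimization are standard instances. Starting from arbitrary $x^0,x^1\in\mathcal H$ and writing $\Delta_k=x^k-x^{k-1}$, the \emph{General Inertial Proximal Splitting Algorithm} (GIPSA) \cite{JM,LFP} computes
\begin{equation}\label{gipsa}
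y^{k+1}=x^k+\beta_k\Delta_k,\qquad z^{k+1}=x^k+\alpha_k\Delta_k,\qquad
x^{k+1}=\prox_{\lambda_kg}\big(y^{k+1}-\lambda_k\nabla f(z^{k+1})\big).
\end{equation}
The choice $\alpha_k=0$ is the proximal heavy-ball method, and $\alpha_k=\beta_k$ is inertial forward-backward splitting (I-FBS). We ask which parameters make (\ref{gipsa}) converge on every instance of Prob.~(\ref{prob}).

\subsection{Background}
Special cases of (\ref{gipsa}) were analyzed in \cite{Alv,MO,LP,GFJ}. For the general scheme, Johnstone and Moulin \cite[Theorem 1]{JM} proved that $\sum_k\|\Delta_k\|^2<\infty$, that $\operatorname{dist}(0,\partial F(x^k))\to0$, and that the iterates converge weakly when a minimizer exists. For constant parameters their hypotheses read
\begin{equation}\label{old}
0\le\alpha\le1,\qquad 0\le\beta<1,\qquad \alpha\lambda L\le\beta,\qquad (1-\alpha)\lambda L<2(1-\beta),\qquad 0<\lambda L<2,
\end{equation}
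where $L$ is the Lipschitz constant of $\nabla f$. They also expected an $o(1/k)$ rate for the objective. Liang, Fadili and Peyr\'e \cite{LFP} gave other sufficient conditions. Upadhyaya et al.\ \cite{UBTG} computed regions for the heavy-ball method by a numerical search for Lyapunov functions, and their region becomes smaller when a proximal term is added.

Exact results are known when $g=0$ and $f$ is strongly convex. Goujaud, Taylor and Dieuleveut \cite{GTD} constructed heavy-ball cycles on roots of unity, and Fotopoulos et al.\ \cite{FHDA} found further cycles, including one that mixes frequencies. Pasechnyuk-Vilensky and Tak\'a\v c \cite{PT1,PT2} characterized linear convergence of the smooth version of (\ref{gipsa}) by a spectral feasibility problem. For the heavy-ball method they found open parameter sets on which a single cycle determines the threshold. They also showed that three-cycles decide when every stepsize that is stable on quadratics works at every condition number. For $\alpha=0$ this happens exactly when $\beta\le(\sqrt{13}-3)/2$. These analyses do not cover a proximal term or an objective that is merely convex.

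\subsection{Contributions}
We determine the convergence region of GIPSA for Prob.~(\ref{prob}). We define a threshold $\ell^*(\alpha,\beta)$ by an inequality on the unit circle. Below it, all conclusions of \cite[Theorem 1]{JM} hold, together with the $o(1/k)$ rate (Theorem~\ref{thm:conv}). At and above it they fail (Theorem~\ref{thm:sharp}). Theorem~\ref{thm:value} evaluates the threshold on about $83\%$ of the square $0\le\alpha,\beta<1$, and to within $4\%$ on the rest. Its formulas are attained by cycles with $g=0$. Thus an arbitrary proximal term costs nothing wherever we have a formula, and at most $4\%$ of the stepsize elsewhere.

Our certificates are Zames--Falb multipliers \cite{ZF}, used for optimization methods in \cite{LRP}. The idea of turning the absence of a multiplier into a counterexample by separation comes from Kharitenko and Scherer \cite{KS} and from \cite{PT1,PT2}. The three-cycle boundary in Theorem~\ref{thm:value}(i), and the phenomena in parts (iii) and (iv), have smooth strongly convex counterparts in \cite{FHDA,PT1,PT2}. Two things are new here. First, $f$ and $g$ need separate multipliers, which we construct explicitly. Second, without strong convexity every certificate degenerates at frequency zero, so we work with increments in place of distances to a solution.

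Section~\ref{sec:prelim} defines the threshold, and Section~\ref{sec:main} states and discusses the results. Sections~\ref{sec:pf1}--\ref{sec:pf3} contain the proofs.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and Assumptions}
Let $F^*=\inf F$ and let $X^*$ be the set of minimizers. Parameters always satisfy $\alpha\ge0$, $0\le\beta<1$ and $\lambda>0$. We identify $\mathbb R^2$ with $\mathbb C$, so that $\ip ab=\re(a\bar b)$. A \emph{cycle} is a nonconstant periodic sequence of iterates.

\begin{assump}\label{ass}
The function $f:\mathcal H\to\mathbb R$ is convex with $L$-Lipschitz gradient, $L>0$, the function $g$ is proper, closed and convex, and $F^*>-\infty$.
\end{assump}

In all proofs we take $L=1$, which is achieved by passing to $f/L$, $g/L$ and $\lambda_kL$.

\subsection{Interpolation by Convex Functions}
Given vectors $z^k,u^k,x^k,v^k$ and numbers $f_k,g_k$, put
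\begin{equation}\label{AB}
A_{i,k}=f_i-f_k-\ip{u^k}{z^i-z^k}-\tfrac12\|u^i-u^k\|^2,\qquad
B_{i,k}=g_i-g_k-\ip{v^k}{x^i-x^k}.
\end{equation}

\begin{lemma}[\cite{THG,AM}]\label{lem:interp}
There is a convex $f$ with $1$-Lipschitz gradient such that $f(z^k)=f_k$ and $\nabla f(z^k)=u^k$ for all $k$ if and only if all $A_{i,k}\ge0$. There is a proper closed convex $g$ such that $g(x^k)=g_k$ and $v^k\in\partial g(x^k)$ for all $k$ if and only if all $B_{i,k}\ge0$.
\end{lemma}

One may take $g=\sup_k\{g_k+\ip{v^k}{\cdot-x^k}\}$, and for $f$ the Moreau envelope of $\sup_k\{f_k+\frac12\|u^k\|^2+\ip{u^k}{\cdot-z^k}\}$. If there are finitely many $u^k$ and they sum to zero, the latter supremum is polyhedral and bounded below, so $f$ has a minimizer.

\subsection{Multipliers and the Threshold}
For $w=e^{i\theta}$ write
\[
d=1-w,\qquad s=1-\cos\theta=\tfrac12|d|^2,\qquad P=d(1-\beta w),\qquad Q=w(1+\alpha d).
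\]
A \emph{multiplier} is a function $M=\sum_{j\in\Z\setminus\{0\}}\mu_j(1-w^j)$ with $\mu_j\ge0$ and $\sum j^2\mu_j<\infty$. Its \emph{mean} is $\sum j\mu_j$, and it is \emph{finite} if only finitely many $\mu_j$ are nonzero. Two multipliers $M,N$, with coefficients $\mu_j,\nu_j$, are \emph{matched} if they have the same mean $\sigma$. A matched pair \emph{certifies} $\lambda>0$ if $\sigma>0$, $\mu_1>0$ and
\begin{equation}\label{cert}
\Gamma:=4\re(M)\re(\bar NP)-\lambda|N-MQ|^2\ge0\qquad\text{for all }\theta.
\end{equation}
For fixed $\lambda$ this is a convex condition on the pair. We define
\[
\ell^*(\alpha,\beta)=\sup\{\lambda>0:\text{some pair certifies }\lambda\},\qquad
\mathcal R=\{(\alpha,\beta,\ell):0<\ell<\ell^*(\alpha,\beta)\}.
\]
For $M=N=d$, condition (\ref{cert}) reads
\begin{equation}\label{dd}
\lambda\big((1-\alpha)^2+2\alpha s\big)\le2(1-\beta+\beta s)\qquad(0\le s\le2),
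\end{equation}
so $\ell^*>0$.

\section{Main Results}\label{sec:main}
\subsection{Global Convergence of GIPSA}
\begin{theorem}\label{thm:conv}
For every compact $\mathcal K\subset\mathcal R$ there is $\eta>0$ with the following property. Suppose Assumption~\ref{ass} holds, and the triples $\pi_k=(\alpha_k,\beta_k,\lambda_kL)$ satisfy $\pi_k\in\mathcal K$ and $\|\pi_{k+1}-\pi_k\|\le\eta$ for all large $k$. Then the iterates of (\ref{gipsa}) satisfy:
\begin{enumerate}[(i)]
\item $\sum_k\|\Delta_k\|^2<\infty$.
\item $\operatorname{dist}(0,\partial F(x^k))\to0$.
\item If $X^*\ne\emptyset$, then $x^k$, $y^k$ and $z^k$ converge weakly to a common point of $X^*$.
\item If $X^*\neq\emptyset$, then $F(x^k)-F^*=o(1/k)$ and $\sum_kk\|\Delta_k\|^2<\infty$.
\end{enumerate}
\end{theorem}
\emph{Proof.} See Sec.~\ref{sec:pf1}.

The set $\mathcal R$ is relatively open, by Lemma~\ref{lem:strict} below. Hence the theorem applies to every parameter sequence that converges to a point of $\mathcal R$.

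\subsection{The Value of the Threshold}
For $0<s\le2$ and integers $n\ge2$ define
\[
h(s)=\frac{2\alpha s^2+(1-3\alpha+\alpha\beta)s-(1-\beta)}{s\big((1-\beta)^2+2\beta s\big)},\qquad
s_n=1-\cos\frac{2\pi}n,\qquad \ell_n=\frac1{h(s_n)},
\]
with $\ell_n=\infty$ if $h(s_n)\le0$. Let $\overline\ell=\min_n\ell_n$.

\begin{theorem}\label{thm:value}
If $\lambda L\ge\ell_n$, then GIPSA with constant parameters has a cycle of period $n$ on a problem in $\mathbb R^2$ with $g=0$ and $X^*\neq\emptyset$. Moreover:
\begin{enumerate}[(i)]
\item If $6\alpha\ge\beta^2+3\beta-1$, then
\[
\ell^*=\ell_2=\frac{2(1+\beta)}{1+2\alpha}.
\]
\item Otherwise, let $\tau$ be the positive root of $(1-\beta)\tau^2+4\beta\tau=2(\beta-\alpha-\alpha\beta)$. Then
\[
\frac{24}{25}\,\overline\ell\ \le\ \underline\ell:=\frac{2\beta(1-\beta)}{\tau^2+2\alpha(1-\beta)}\ \le\ \ell^*\ \le\ \overline\ell\ <\ \ell_2 .
\]
For fixed $\alpha<1/2$, we have $\ell^*\sim8(1-\beta)/(1-2\alpha)^2$ as $\beta\to1$.
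\item For each $n\ge3$, the set of parameters in case (ii) with $1-\beta=\tau s_n$ is nonempty, and $\ell^*=\ell_n$ on a neighborhood of it.
\item If $\alpha=0$ and $\beta(1+\beta)^2=1$, then $\ell^*<\overline\ell$.
\end{enumerate}
\end{theorem}
\emph{Proof.} See Sec.~\ref{sec:pf2}.

By (iii), every period determines the threshold on some open set. By (iv), the natural guess $\ell^*=\min_n\ell_n$ is nevertheless false.

\subsection{Necessity}
\begin{theorem}\label{thm:sharp}
Let the parameters be constant.
\begin{enumerate}[(i)]
\item If $\lambda L\ge\ell^*$, there are a problem on a separable Hilbert space satisfying Assumption~\ref{ass} and starting points for which $\|\Delta_k\|$ is a positive constant.
\item If $\lambda L>\ell^*$, then GIPSA has a cycle on a finite-dimensional problem satisfying Assumption~\ref{ass} with $X^*\neq\emptyset$.
\end{enumerate}
\end{theorem}
\emph{Proof.} See Sec.~\ref{sec:pf3}.

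So the conclusions of \cite[Theorem 1]{JM} hold for all problems and starting points if and only if $\lambda L<\ell^*$. Also, $\ell^*$ is the infimum of the values of $\lambda L$ at which a cycle exists.

\subsection{Discussion}
Theorem~\ref{thm:value}(i) applies whenever $\alpha\ge\beta/2$. For I-FBS the exact condition is therefore $\lambda L<2(1+\beta)/(1+2\beta)$, whereas (\ref{old}) requires $\lambda L\le1$ when $\beta>0$. For the proximal heavy-ball method, $\ell^*=2(1+\beta)$ when $\beta\le(\sqrt{13}-3)/2$, and for larger $\beta$
\[
\underline\ell=(1-\beta)\big(\sqrt{1+\beta}+\sqrt{2\beta}\big)^2 .
\]
The following values are obtained from these formulas.
\begin{center}
\begin{tabular}{c|cccc}
$(\alpha,\beta)$&$(0,0.3)$&$(0,0.9)$&$(0.5,0.9)$&$(0.9,0.9)$\\\hline
limit on $\lambda L$ in (\ref{old})&$1.4$&$0.2$&$0.4$&$1$\\
$\ell^*$&$2.6$&in $[0.739,0.743]$&$1.9$&$19/14$
\end{tabular}
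\end{center}

Theorem 1 of \cite{JM} also permits abrupt changes of the parameters, and we do not recover that case. Some limit on the variation is needed in a region as large as $\mathcal R$. For $f(x)=x^2/2$ and $g=0$, alternating between the points $(0,0,9/5)$ and $(0,1/4,1/5)$ of $\mathcal R$ multiplies $x^k$ by $-1.09$ every two steps. We also have no closed formula for $\ell^*$ outside cases (i) and (iii) of Theorem~\ref{thm:value}, and we do not know whether $g=0$ is always a worst case there.

\section{Proof of Theorem \ref{thm:conv}}\label{sec:pf1}
We need three lemmas. The first makes a certificate strict. To a pair $(M,N)$ associate the Hermitian form on $\mathbb C^2$
\begin{equation}\label{Phi}
\Phi_\lambda(\xi,\zeta)=\lambda^{-1}\re(\bar NP)|\xi|^2+\re(M)|\zeta|^2+\re\big((N-MQ)\xi\bar\zeta\big).
\end{equation}
Where $\re M>0$, it is positive semidefinite exactly when $\Gamma\ge0$. Comparing determinants gives
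\begin{equation}\label{slack}
\Phi_{\lambda'}\succeq0,\quad\lambda<\lambda'\quad\Longrightarrow\quad\Phi_\lambda(\xi,\zeta)\ge(1-\lambda/\lambda')\re(M)|\zeta|^2 .
\end{equation}
We have $1-w^j=jd+|d|^2H_j$, where $H_j$ is a Laurent polynomial with $|H_j|\le j^2$. A matched pair can thus be written $M=\sigma d+|d|^2H_M$, $N=\sigma d+|d|^2H_N$ with $H_M,H_N$ continuous. Since $d-dQ=-|d|^2w(1-\alpha w)$, the form $\Psi_\lambda=\Phi_\lambda/|d|^2$ extends continuously to $w=1$:
\begin{align}
\Psi_\lambda={}&\lambda^{-1}\big[\sigma(1-\beta\cos\theta)+\re(\bar H_NP)\big]|\xi|^2+(\sigma/2+\re H_M)|\zeta|^2\nonumber\\
&+\re\big[(H_N-H_MQ-\sigma w(1-\alpha w))\xi\bar\zeta\big].\label{Psi}
\end{align}

\begin{lemma}\label{lem:strict}
We have $\lambda<\ell^*$ if and only if some finite matched pair has $\Psi_\lambda$ positive definite for every $\theta$. Such a pair has positive mean.
\end{lemma}
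\emph{Proof.} Suppose a pair certifies some $\lambda'>\lambda$. By (\ref{slack}) and $\mu_1>0$, it has $\Psi_\lambda\ge c|\zeta|^2$ with $c>0$. By (\ref{Psi}), the pair $(d,d)$ has $\Psi_\lambda\ge c'|\xi|^2-C|\zeta|^2$ with $c'>0$. Adding a small multiple of $(d,d)$ therefore makes $\Psi_\lambda$ positive definite. Now truncate both multipliers and rescale them to their original mean. For a long enough truncation, $H_M$ and $H_N$ change uniformly little and definiteness persists.

Conversely, definiteness at $w=1$, where $P=0$, forces $\sigma>0$. It persists if we add a small multiple of $(d,d)$ and increase $\lambda$ slightly. Hence $\lambda<\ell^*$. \qed

\medskip
Next we express the interpolation inequalities through increments. For arbitrary vectors $x^k,u^k$ and numbers $f_k,g_k$, set $e_k=u^k-u^{k-1}$ and
\begin{equation}\label{zv}
z^k=x^{k-1}+\alpha_{k-1}\Delta_{k-1},\qquad v^k=-u^k-\lambda_{k-1}^{-1}(\Delta_k-\beta_{k-1}\Delta_{k-1}).
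\end{equation}
The sequence $x^k$ follows (\ref{gipsa}) if $u^k=\nabla f(z^k)$ and $v^k\in\partial g(x^k)$. Define
\[
E_k=f_k+\ip{u^k}{x^k-z^k}+g_k,\qquad a_k=A_{k-1,k}+\tfrac12\|e_k\|^2,\qquad b_k=B_{k-1,k}.
\]
Substitution and telescoping give
\begin{equation}\label{ids}
E_{k-1}-E_k=a_k+b_k+r_k,\qquad
A_{k-j,k}=\sum_{i=k-j+1}^ka_i+p_{j,k},\qquad
B_{k-j,k}=\sum_{i=k-j+1}^kb_i+q_{j,k},
\end{equation}
where for $j<0$ the sums mean $-\sum_{i=k+1}^{k-j}$, and
\begin{gather*}
r_k=-\ip{u^k+v^k}{\Delta_k}-\ip{e_k}{x^{k-1}-z^{k-1}},\qquad
q_{j,k}=\sum_{i=k-j+1}^k\ip{v^k-v^i}{\Delta_i},\\
p_{j,k}=\sum_{i=k-j+1}^k\ip{u^k-u^i}{z^i-z^{i-1}}-\tfrac12\|u^k-u^{k-j}\|^2 .
\end{gather*}
By (\ref{zv}), $r_k$, $p_{j,k}$ and $q_{j,k}$ are quadratic forms in finitely many of the increments $\Delta_i,e_i$. For constant parameters they are shift invariant. The \emph{symbol} of such a form is its value at $\Delta_k=w^{-k}\xi$, $e_k=w^{-k}\zeta$ in $\mathbb C$.

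\begin{lemma}\label{lem:symbol}
For constant parameters and a finite matched pair, the symbol of the form $\sigma r_k-\sum_j\mu_jp_{j,k}-\sum_j\nu_jq_{j,k}$ is $\Psi_\lambda$.
\end{lemma}
\emph{Proof.} Take $x^k=w^{-k}\xi$, $u^k=w^{-k}\zeta$ and $f_k=g_k=0$. Then $z^k=Qx^k$, $v^k=-u^k-Px^k/\lambda$, and
\begin{equation}\label{rot}
A_{k-j,k}=\re\big[(1-w^j)(Q\xi-\zeta)\bar\zeta\big],\qquad
B_{k-j,k}=-\re\big[(1-w^j)\xi\,\overline{(\zeta+P\xi/\lambda)}\big].
\end{equation}
Hence $\sum_j(\mu_jA_{k-j,k}+\nu_jB_{k-j,k})=-\Phi_\lambda(\xi,\zeta)$. The numbers $E_k,a_k,b_k$ do not depend on $k$, so by (\ref{ids}) the form equals $\Phi_\lambda(\xi,\zeta)=\Psi_\lambda(d\xi,d\zeta)$. This proves the claim for $w\ne1$, and continuity covers $w=1$. \qed

\medskip
For the rest of this section the data come from a run of (\ref{gipsa}), with $u^k=\nabla f(z^k)$, $f_k=f(z^k)$ and $g_k=g(x^k)$. Then
\begin{equation}\label{small}
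\|e_k\|\le\|z^k-z^{k-1}\|,\qquad 0\le a_k\le\ip{e_k}{z^k-z^{k-1}},\qquad 0\le b_k\le\ip{v^k-v^{k-1}}{\Delta_k},
\end{equation}
and $E_k\le F(x^k)\le E_k+\frac12\|x^k-z^k\|^2$. The last lemma bounds the tail of $\sum\|\Delta_k\|^2$, provided this sum is already known to be finite.

\begin{lemma}\label{lem:tail}
For every compact $\mathcal K\subset\mathcal R$ there are $\eta,C>0$ and an integer $T$ with the following property. If $\pi_k\in\mathcal K$ and $\|\pi_{k+1}-\pi_k\|\le\eta$ for $k\ge k_0\ge2$, and if $\sum\|\Delta_k\|^2<\infty$, then for every $K\ge k_0+T$
\begin{equation}\label{tail}
\sum_{k\ge K+T}\|\Delta_k\|^2\le C\sum_{k=K-T}^{K+T}\big(F(x^k)-F^*+\|\Delta_k\|^2\big).
\end{equation}
\end{lemma}
\emph{Proof.} By Lemma~\ref{lem:strict} and compactness, there are $\delta>0$ and finitely many finite pairs of mean one such that, at each point of $\mathcal K$, one of them has $\Psi_\lambda\ge\delta(|\xi|^2+|\zeta|^2)$. Below, $J$, $C_1$ and $C_2$ depend only on $\mathcal K$ and these pairs, with $J$ large compared with all their lags. Let $T\ge J$ and $D_t=\sum_{|k-t|\le J}\|\Delta_k\|^2$.

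Fix $t\ge K$, put $I=\{t+1,\dots,t+T\}$, and use the pair that belongs to $\pi_t$. Sum the inequalities $\mu_jA_{k-j,k}+\nu_jB_{k-j,k}\ge0$ over all $j$ and all $k\in I$. Since both means are one, $a_i$ and $b_i$ receive total weight one inside $I$ and zero outside, except within a bounded distance of the ends of $I$. By (\ref{ids}) and (\ref{small}),
\[
E_t-E_{t+T}\ge\sum_{k\in I}\Big(r_k-\sum_j\mu_jp_{j,k}-\sum_j\nu_jq_{j,k}\Big)-C_1(D_t+D_{t+T}).
\]
View the sum as a quadratic form in $(\Delta,e)$. Its coefficients are Lipschitz in the parameters, which differ from $\pi_t$ by at most $2\eta T$. Freeze the parameters at $\pi_t$. Then replace $\Delta_k$ and $e_k$ by zero outside $I$ and extend the sum to all $k\in\Z$, which changes only terms near the ends of $I$. By Lemma~\ref{lem:symbol} and Parseval's identity, the resulting sum is at least $\delta\sum_{k\in I}\|\Delta_k\|^2$. After enlarging $C_1$,
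\[
\delta\sum_{k\in I}\|\Delta_k\|^2\le E_t-E_{t+T}+C_1(D_t+D_{t+T})+C_1\eta T\sum_{k=t-J}^{t+T+J}\|\Delta_k\|^2 .
\]
Sum this over $t\ge K$. Because $\Delta_k\to0$, we have $\liminf E_t\ge F^*$, and so
\[
\delta T\sum_{k\ge K+T}\|\Delta_k\|^2\le\sum_{t=K}^{K+T-1}\big(F(x^t)-F^*\big)+C_2(1+\eta T^2)\sum_{k\ge K-J}\|\Delta_k\|^2 .
\]
Choose $T\ge4C_2/\delta$ and $\eta=T^{-2}$, and absorb the terms with $k\ge K+T$ into the left side. \qed

\subsection*{Proof of statement (i)}
We remove the summability hypothesis by slowly lowering the stepsize. This plays the role of the homotopy in \cite{MR}. Convexity and smoothness give, for every $x$,
\begin{equation}\label{basic}
F(x^{k+1})\le F(x)-\lambda_k^{-1}\ip{\Delta_{k+1}-\beta_k\Delta_k}{x^{k+1}-x}+\tfrac12\|\Delta_{k+1}-\alpha_k\Delta_k\|^2 .
\end{equation}
For constant parameters, take $x=x^k$ and apply Young's inequality. Then $F(x^k)+\frac12\big(\beta/\lambda+\alpha(1+\alpha)\big)\|\Delta_k\|^2$ decreases at each step by at least
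\[
\big((1-\beta)/\lambda-(1+\alpha)^2/2\big)\|\Delta_{k+1}\|^2 .
\]
Choose $\lambda_0>0$ below every stepsize in $\mathcal K$, and so small that this coefficient is positive for $\lambda=\lambda_0$ and all $\alpha,\beta$ occurring in $\mathcal K$. Enlarge $\mathcal K$ so that with $(\alpha,\beta,\lambda)$ it contains $(\alpha,\beta,\lambda')$ for $\lambda_0\le\lambda'\le\lambda$. It is still a compact subset of $\mathcal R$. Take $\eta$ and $T$ from Lemma~\ref{lem:tail} for this set, and fix $K\ge k_0+T$.

For $n>K+T$, consider the run that uses the original parameters up to index $n$, and $(\alpha_n,\beta_n,\max\{\lambda_0,\lambda_n-(k-n)\eta\})$ for $k>n$. Its stepsize is eventually $\lambda_0$, so its squared increments are summable and Lemma~\ref{lem:tail} applies. It agrees with the original run up to $x^n$. Hence $\sum_{k=K+T}^n\|\Delta_k\|^2$ is at most the right side of (\ref{tail}), which does not depend on $n$.

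\subsection*{Proof of statements (ii)--(iv)}
By (\ref{zv}), the subgradient $\nabla f(x^k)+v^k\in\partial F(x^k)$ has norm at most $C(\|\Delta_k\|+\|\Delta_{k-1}\|)$. This gives (ii), and by convexity also
\begin{equation}\label{drop}
F(x^k)-F(x^{k+1})\le C(\|\Delta_k\|+\|\Delta_{k-1}\|)\|\Delta_{k+1}\|.
\end{equation}

For (iii) we follow \cite{Alv,JM}. Let $x^*\in X^*$ and $\vartheta_k=\frac12\|x^k-x^*\|^2-\frac12\|x^{k-1}-x^*\|^2$. Inequality (\ref{basic}) with $x=x^*$ yields
\[
\vartheta_{k+1}+\lambda_k\big(F(x^{k+1})-F^*\big)\le\beta_k\vartheta_k+C(\|\Delta_k\|^2+\|\Delta_{k+1}\|^2).
\]
Since $\beta_k$ stays away from $1$, the positive parts of $\vartheta_k$ are summable. The partial sums of $\vartheta_k$ are bounded below, so $\sum|\vartheta_k|<\infty$. Thus $\|x^k-x^*\|$ converges and $\sum_{k\ge2}(F(x^k)-F^*)<\infty$. By weak lower semicontinuity, every weak cluster point lies in $X^*$. Opial's lemma \cite{Opial} gives weak convergence of $x^k$, and $y^k,z^k$ have the same limit because $\Delta_k\to0$.

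Finally, the right side of (\ref{tail}) is now summable in $K$. So the nonincreasing tails $\sum_{k\ge K}\|\Delta_k\|^2$ are summable in $K$. They are therefore $o(1/K)$, and $\sum k\|\Delta_k\|^2<\infty$. Summing (\ref{drop}) over $k\ge K$ gives $F(x^K)-F^*=o(1/K)$. \qed

\section{Proof of Theorem \ref{thm:value}}\label{sec:pf2}
Put $\kappa=\beta/\lambda-\alpha$. Since $|P|^2=2s((1-\beta)^2+2\beta s)$,
\begin{equation}\label{W}
W(s):=|P|^2\big(\lambda^{-1}-h(s)\big)=4\kappa s^2-2\big(1-\alpha(3-\beta)-(1-\beta)^2/\lambda\big)s+2(1-\beta).
\end{equation}
Let $\Sigma_j=\re\big[(1-w^j)(Q\bar P+|P|^2/\lambda)\big]$. Expansion gives
\[
\re(Q\bar P)=-(1+\beta)s-2\alpha s(s-1+\beta),\qquad \im(Q\bar P)=(1-\beta+2\alpha s)\sin\theta,
\]
and hence
\begin{equation}\label{Sigma}
\Sigma_j=(1-\cos j\theta)W-4(1-\beta+2\alpha s)\cos\tfrac\theta2\,\sin\tfrac{j\theta}2\,\sin\tfrac{(j-1)\theta}2 .
\end{equation}
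In particular $\Sigma_1=sW$. Completing the square in (\ref{cert}) gives
\begin{equation}\label{square}
\Gamma=4\re(M)\Sigma_M-\lambda|N-N_M|^2,\qquad \Sigma_M=\sum_j\mu_j\Sigma_j,\qquad N_M=MQ+\frac2\lambda P\re M .
\end{equation}

\subsection*{The cycles}
We use the roots-of-unity construction of \cite{GTD}. Take $x^k=w^{-k}$, $u^k=-Px^k/\lambda$ and $f_k=0$. Then $v^k=0$, and (\ref{rot}) gives $A_{k-j,k}=-\Sigma_j/\lambda$. If $\theta=2\pi/n$ and $\lambda\ge\ell_n$, then $W(s_n)\le0$. By (\ref{Sigma}), $\Sigma_j\le0$ for $0\le j<n$, and so for all $j$. Lemma~\ref{lem:interp} produces the required $f$, which has a minimizer because the $u^k$ sum to zero over a period. In view of Theorem~\ref{thm:conv}, $\ell^*\le\overline\ell$.

\subsection*{Proof of statement (i) when $\alpha\ge\beta/2$}
We must certify $\lambda=\ell_2$. Let $\omega=1+2\alpha$. For $b,\gamma\ge0$ with $(1+2b)(1+2\gamma)=\omega$, put $t=1+2b$, $c=b(1+\gamma)$ and
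\[
M=\frac d{1+\gamma d}=\sum_{j\ge1}\frac{\gamma^{j-1}}{(1+\gamma)^{j+1}}(1-w^j),\qquad N=(1+b)(1-w)+b(1-w^{-1}).
\]
Both have mean one. We compute
\[
\re M=\frac{\omega s}{t|1+\gamma d|^2},\qquad N-MQ=\frac{d^2(1+\alpha-c-\alpha w-c\bar w)}{1+\gamma d},\qquad \re(\bar NP)=2sV,
\]
where $V=(1-\beta)(1+bs)+\beta s(1-2b+2bs)$. Thus (\ref{cert}) at $\lambda=\ell_2$ becomes
\begin{equation}\label{UV}
(1+\beta)\,t\,U\le\omega^2V,\qquad U=\big(1-2c+(\alpha+c)s\big)^2+(\alpha-c)^2s(2-s).
\end{equation}
Equality holds at $s=2$, and $U$ is convex in $s$.

If $\alpha\le1/2$, choose $\gamma=0$, so that $b=c=\alpha$. If $\alpha>1/2$, choose $t\in(1,2)$ with $\omega=t(3-t)/(t-1)$, which gives $c=1/2$. These choices do not involve $\beta$, and (\ref{UV}) is affine in $\beta$. So it suffices to check $\beta=0$ and $\beta=\min\{2\alpha,1\}$.

For $\beta=0$, $V$ is affine in $s$, and (\ref{UV}) holds at $s=0$ because $t(1-2c)^2\le\omega^2$. Convexity of $U$ gives it on $[0,2]$.

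For $\beta=2\alpha\le1$ we have $t=\omega=1+\beta$ and $V-U=\beta(1-\beta)(1-s/2)\ge0$.

For $\beta=1$ and $c=1/2$, both sides of (\ref{UV}) are $s$ times an affine function. It remains to compare these affine functions at $s=0$, where their difference is
\[
\omega^2(2-t)-t(\omega-2)^2=2t(2-t)(t-1)\ge0 .
\]

\subsection*{Proof of statement (i) when $\alpha<\beta/2$}
At $\lambda=\ell_2$ we have $\kappa=(\beta-2\alpha)/(2(1+\beta))$ and $W=(2-s)(1-\beta-4\kappa s)$. The hypothesis says that $t:=6\kappa/(1-\beta)$ lies in $(0,1]$. Let
\[
G=5(1-\beta)+18\alpha,\qquad \epsilon=6\kappa/G,\qquad M=d+\epsilon(1-w^{-2}),\qquad N=N_M .
\]
By (\ref{Sigma}), $\Sigma_M=s(2-s)Z$ with
\[
Z=(1-\beta-4\kappa s)\big(1+2\epsilon(2-s)\big)-2\epsilon(3-2s)(1-\beta+2\alpha s).
\]
Hold $\alpha,\beta,s$ fixed and regard $\kappa$ and $\epsilon$ as linear functions of $t$. Then $Z$ is concave in $t$. It equals $1-\beta$ at $t=0$ and $\epsilon(3-2s)^2\big(\frac{1-\beta}3+2\alpha\big)$ at $t=1$. Hence $Z\ge0$, and $\Gamma\ge0$ by (\ref{square}).

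It remains to check that $N_M$ is a multiplier. Using $(1+\beta)/\lambda=\frac12+\alpha$, we find $N_M=\sum\nu_j(1-w^j)$ with
\begin{gather*}
\nu_{-2}=\frac\epsilon\lambda,\qquad \nu_{-1}=\frac1\lambda+\frac\epsilon2,\qquad \nu_1=\frac12+2\alpha+\epsilon\alpha,\\
\nu_2=\epsilon\alpha+\frac{1-\beta+\epsilon(1-2\beta)}\lambda,\qquad \nu_3=\kappa-\epsilon\Big(\frac12+\alpha\Big),\qquad\nu_4=\frac{\epsilon\beta}\lambda .
\end{gather*}
Its mean is $1-2\epsilon$, the same as that of $M$. The hypothesis gives $12\alpha\ge5\beta-2$, that is, $G\ge3(1+2\alpha)$. Therefore $\nu_3\ge0$ and $\epsilon\le2\kappa\le(1-\beta)/3$. The last bound gives $\nu_2\ge0$ and $1-2\epsilon>0$.

\subsection*{Proof of statement (ii)}
The inequality $6\alpha<\beta^2+3\beta-1$ is equivalent to $h(3/2)>h(2)$, so $\overline\ell<\ell_2$. Since $h(s)\to-\infty$ as $s\to0$, the function $h$ has a positive maximum at some $s_*\in(0,2)$. Put $\lambda=1/h(s_*)$ and $\tau=(1-\beta)/s_*$. Then $W=4\kappa(s-s_*)^2$, and comparison with (\ref{W}) gives
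\begin{equation}\label{tau}
\kappa=\frac{\tau^2}{2(1-\beta)},\qquad 2\kappa s_*=\tau,\qquad 2\tau=1-\alpha(3-\beta)-\frac{(1-\beta)^2}\lambda .
\end{equation}
Substituting $\beta/\lambda=\kappa+\alpha$ shows that $\tau$ is the root in the statement and that $\lambda=\underline\ell$. Also $0<\tau<1/2$ and $0<\lambda\kappa\le\beta<1$.

Take $M=d$ and $N=N_M+2\kappa|d|^2w(s-s_*)$. Here $N_M=d+|d|^2(w-\alpha w^2+P/\lambda)$ and $2ws=2w-1-w^2$. With (\ref{tau}) we obtain
\[
N=d+|d|^2(b+cw)=(1+b-2c)(1-w)+b(1-w^{-1})+c(1-w^2),
\]
where $b=(1-\beta)/\lambda+\alpha$ and $c=\tau-\tau^2/2$. All three coefficients are positive and the mean is one. By (\ref{square}),
\begin{equation}\label{Gam}
\Gamma=16\kappa(1-\lambda\kappa)s^2(s-s_*)^2\ge0 .
\end{equation}
Hence $\ell^*\ge\underline\ell$.

Since $|P|^2\ge4\beta s^2$ and $\lambda\kappa\le\beta$, we have $1-\underline\ell\,h(s)=\lambda W/|P|^2\le(1-s_*/s)^2$. Therefore
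\[
1-\underline\ell/\overline\ell\le\min_n(1-s_*/s_n)^2 .
\]
Now $s_n/s_{n+1}\le3/2$ for all $n\ge2$. This is checked directly for $n\le4$ and follows from $s_n/s_{n+1}\le(1+1/n)^2$ for $n\ge5$. So some $n$ has $|1-s_*/s_n|\le1/5$, which gives the factor $24/25$. For fixed $\alpha<1/2$ and $\beta\to1$, we have $\tau\to\frac12-\alpha$ and $s_*\to0$. The minimum then tends to zero, and the asymptotic formula follows.

\subsection*{Proof of statement (iii)}
For $\alpha=0$ we have $s_*=(1-\beta)\big(1+\sqrt{(1+\beta)/(2\beta)}\big)$. This exceeds $3/2$ at $\beta=1/3$ and tends to $0$ as $\beta\to1$, so it takes every value $s_n$ with $n\ge3$.

Fix parameters with $s_*=s_n$, where $\ell_n=\underline\ell$, and perturb them slightly, keeping $\lambda=\ell_n(\alpha,\beta)$. At $\theta_n=2\pi/n$, the function $\Sigma_1$ vanishes and has a small derivative in $\theta$. For $j=\pm n$, the function $\Sigma_j$ vanishes there with derivative $j\im(Q\bar P)$, which is bounded away from zero. So we can choose $j=\pm n$ and a small $\epsilon\ge0$ such that $\Sigma_M$ has a double zero at $\theta_n$ for $M=d+\epsilon(1-w^j)$.

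Let $N=(1+j\epsilon)d+|d|^2(b+cw)$, with the real numbers $b,c$ determined by $N=N_M$ at $\theta_n$. They are close to their values in (ii), so $N$ is a multiplier matched with $M$. By (\ref{Psi}), $\Gamma/s^2$ is a polynomial in $s$ of bounded degree, and by (\ref{square}) it has a double zero at $s_n$. Its coefficients are close to those given by (\ref{Gam}). Hence $\Gamma/(s^2(s-s_n)^2)$ is positive on $[0,2]$, and the pair certifies $\ell_n$.

\subsection*{Proof of statement (iv)}
For these parameters $h(1)=h(3/2)$. At $\lambda=\ell_3=\ell_4$ we therefore have $W=\frac23(1-\beta)(1-s)(3-2s)$. This is nonnegative at every $s_n$, so $\lambda=\overline\ell$. By (\ref{Sigma}), the values of $\Sigma_j/(1-\beta)$, rounded to three decimals, are as follows.
\begin{center}
\begin{tabular}{c|rrrrrr}
$j$&1&2&3&4&5&6\\\hline
$\theta=2\pi/7$&$0.352$&$-0.081$&$-0.972$&$-1.650$&$-1.605$&$-0.871$\\
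$\theta=4\pi/7$&$-0.101$&$-2.057$&$-1.086$&$0.439$&$-1.211$&$-2.002$
\end{tabular}
\end{center}
Three times the first row plus eleven times the second is below $-0.05$ in every column, while the rounding error is at most $0.007$. Take $x^k=(\sqrt3\,e^{-2\pi ik/7},\sqrt{11}\,e^{-4\pi ik/7})\in\mathbb C^2$, with $v^k=0$ and $f_k=0$ as in the planar cycles. Then $A_{k-j,k}>0$ whenever $7\nmid j$. This persists for slightly smaller $\lambda$, so a cycle exists below $\overline\ell$. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:pf3}
\subsection*{Proof of statement (i)}
Consider the real Banach space of continuous maps from the unit circle to the Hermitian forms on $\mathbb C^2$. The forms $\Psi_\lambda$ of finite matched pairs, with means of any sign, make up a convex cone. By Lemma~\ref{lem:strict}, it misses the open cone of everywhere positive definite maps. The Hahn--Banach theorem gives a continuous functional $\Lambda\ne0$ that is nonnegative on positive semidefinite maps and nonpositive on all these $\Psi_\lambda$.

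Equip the pairs $(\phi,\psi)$ of real Laurent polynomials with the Hilbert seminorm $\Lambda(|\phi(w)\xi+\psi(w)\zeta|^2)^{1/2}$. Let $\mathcal H$ be the completion of the quotient by its null space. For $k\in\Z$ put $\Delta_k=(w^{-k},0)$ and $e_k=(0,w^{-k})$. On this sequence every shift-invariant quadratic form equals $\Lambda$ of its symbol. In particular $r_k$, $p_{j,k}$, $q_{j,k}$ are numbers $r,p_j,q_j$ independent of $k$. By Lemma~\ref{lem:symbol}, every finite matched pair satisfies
\begin{equation}\label{dual}
\sigma r\le\sum_j\mu_jp_j+\sum_j\nu_jq_j .
\end{equation}

Let $a_-=\sup_{j>0}(-p_j/j)$ and $a_+=\inf_{j>0}p_{-j}/j$, and define $b_\pm$ from $q_j$ in the same way. Applying (\ref{dual}) with one multiplier zero and the other of mean zero gives $a_-\le a_+$ and $b_-\le b_+$. Applying it to single-lag multipliers of mean $1$, and then of mean $-1$, gives $a_-+b_-\le-r\le a_++b_+$. So there are $a\in[a_-,a_+]$ and $b\in[b_-,b_+]$ with
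\begin{equation}\label{abr}
a+b+r=0 .
\end{equation}

Let $x^k,u^k$ have increments $\Delta_k,e_k$, and define $z^k,v^k$ by (\ref{zv}). Choose $f_k,g_k$ recursively so that $a_k=a$ and $b_k=b$ for all $k\in\Z$. By (\ref{ids}), $E_k$ is a constant $E$, and
\[
A_j:=A_{k-j,k}=ja+p_j\ge0,\qquad B_j:=B_{k-j,k}=jb+q_j\ge0 .
\]
Lemma~\ref{lem:interp} gives $f$ and $g$ for which $x^k$ is a run of GIPSA. The norm $\|\Delta_k\|$ is constant. If it were zero, (\ref{small}) would give $e_k=0$. Then $\Lambda(|\xi|^2+|\zeta|^2)=0$, and positivity would force $\Lambda=0$.

It remains to show that $F^*>-\infty$. For any $x$, convexity gives $F(x)\ge E+\ip{u^k+v^k}{x-x^k}$. With $\varphi_k=\frac12\|x^k-x\|^2-\frac\beta2\|x^{k-1}-x\|^2$, this and (\ref{zv}) imply
\[
\lambda(F(x)-E)\ge\varphi_k-\varphi_{k-1}-\|\Delta_0\|^2 .
\]
The sequence $\varphi_k$ is bounded below, since $\beta<1$ and the increments are bounded. Hence $\limsup(\varphi_k-\varphi_{k-1})\ge0$, and $F(x)\ge E-\|\Delta_0\|^2/\lambda$.

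\subsection*{Proof of statement (ii)}
For $\alpha\ge\beta/2$ the claim is contained in Theorem~\ref{thm:value}. So let $\alpha<\beta/2$, and suppose that a stepsize $\lambda'>\ell^*$ admits no cycle of the stated kind. We derive a contradiction with the run constructed in (i) for $\lambda=\ell^*$.

\emph{Step 1: a weak certificate.} Take finitely supported sequences $x^k,u^k$ in a finite-dimensional space, with $f_k=g_k=0$, and use $\lambda'$ in (\ref{zv}). The sums $\mathbf A_j=\sum_kA_{k-j,k}$ and $\mathbf B_j=\sum_kB_{k-j,k}$ take constant values $\mathbf A_\infty,\mathbf B_\infty$ for large $|j|$. So they are continuous functions on the one-point compactification $\Omega=(\Z\setminus\{0\})\cup\{\infty\}$. Orthogonal sums and scaling show that the pairs $(\mathbf A,\mathbf B)$ form a convex cone.

No element of this cone is strictly positive. Otherwise, periodize the sequences with a large period $n$ and stack all their shifts, as in $X^k=(x^{k+i})_{i\in\Z/n\Z}$. For the stacked data, the quantities (\ref{AB}) at lag $j$ equal $\mathbf A_j,\mathbf B_j$ whenever $0<|j|\le n/2$. Lemma~\ref{lem:interp} then gives a periodic run, which is nonconstant because $\mathbf A_1>0$ forces $x\not\equiv0$. Adding to $g$ the indicator of a large closed ball ensures $X^*\ne\emptyset$, contrary to our supposition.

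By separation there are summable weights $\mu_j,\nu_j\ge0$ on $\Omega$, not all zero, such that $\sum_j(\mu_j\mathbf A_j+\nu_j\mathbf B_j)\le0$ on the cone. Put $M=\mu_\infty+\sum_{j\neq\infty}\mu_j(1-w^j)$, define $N$ likewise, and define $\Phi$ by (\ref{Phi}). By (\ref{rot}) and Parseval's identity, $\Phi_{\lambda'}$ has a nonnegative integral against every pair of trigonometric polynomials. Concentrating these at one frequency shows that $\Phi_{\lambda'}\succeq0$ everywhere.

\emph{Step 2: $\re M\ge c|d|^2$ for some $c>0$.} Semidefiniteness forces $N=0$ wherever $M=0$, so $M\not\equiv0$. The claim is clear if $\mu_\infty>0$. If the lags of $M$ have greatest common divisor one, it follows from B\'ezout's identity and $|1-w^{i+j}|\le|1-w^i|+|1-w^j|$.

Suppose instead that $\mu_\infty=0$ and that the divisor is $m\ge2$. Then $M$, and hence $N$, vanishes at $e^{2\pi i/m}$. So $\nu_\infty=0$ and all lags of $N$ are multiples of $m$. At $w=e^{i\pi/m}$, both $M$ and $N$ are therefore real, with $M>0$ and $N\ge0$. Since $\Gamma\ge0$ and $Q\ne0$, in fact $N>0$. From $|N-MQ|^2\ge2MN(|Q|-\re Q)$ and $0<s\le1$ we get
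\[
\lambda'(|Q|-\re Q)\le2\re P=2s\big(1-\beta-2\beta(1-s)\big)\le2(1-\beta)s .
\]
Here $\re Q=1-s+3\alpha s-2\alpha s^2$, and since $\alpha\le1$,
\[
|Q|=\sqrt{1+2\alpha(1+\alpha)s}\ge1+\alpha(1+\alpha)s-2\alpha s^2 .
\]
Thus $|Q|-\re Q\ge(1-\alpha)^2s$, and $\lambda'\le2(1-\beta)/(1-\alpha)^2$. But $\alpha<\beta/2$ gives $\beta(1-\alpha)^2\ge2\alpha(1-\beta)$, so (\ref{dd}) certifies this stepsize. This contradicts $\lambda'>\ell^*$.

\emph{Step 3: bounds on the run from (i).} Since $E_k$ is constant,
\[
A_j+B_j=\ip{u^k+v^k}{x^k-x^{k-j}}+\ip{u^k-u^{k-j}}{x^{k-j}-z^{k-j}}-\tfrac12\|u^k-u^{k-j}\|^2 .
\]
Let $S_j=\ip{\Delta_k}{x^k-x^{k-j}}$. By shift invariance, $S_j+S_{-j}$ and $\ip{\Delta_{k-1}}{x^k-x^{k-j}}-S_j$ are bounded in $j$. Hence
\[
0\le A_j+B_j+\tfrac14\|u^k-u^{k-j}\|^2\le C-(1-\beta)S_j/\lambda .
\]
Using this for $j$ and $-j$ shows that $S_j$ is bounded. So are $A_j$, $B_j$ and $u^k$.

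\emph{Step 4: the contradiction.} Let $\tilde x^k=x^k-\frac1n\sum_{i=1}^nx^{k-i}$, and filter $u,z,v$ in the same way. If $w$ denotes the unit delay, then $\tilde x=\chi(w)\Delta$ and $\tilde u=\chi(w)e$ for a polynomial $\chi$. Let $\tilde A_j,\tilde B_j$ be the quantities (\ref{AB}) at lag $j$ for the filtered data with zero function values. Put $\tilde A_\infty=\ip{\tilde u^k}{\tilde z^k-\tilde u^k}$ and $\tilde B_\infty=\ip{\tilde v^k}{\tilde x^k}$. By (\ref{rot}), (\ref{slack}), Step 2 and the continuity of $\Lambda$, there is $c'>0$ independent of $n$ such that
\begin{equation}\label{last}
\sum_{j\in\Omega}(\mu_j\tilde A_j+\nu_j\tilde B_j)=-\Lambda(|\chi|^2\Phi_\lambda)\le-c'\|\tilde u^k-\tilde u^{k-1}\|^2 .
\end{equation}
The numbers $\ip{u^k}{z^i-u^i}$ and $\ip{v^k}{x^i}$ equal $-A_{i,k}$ and $-B_{i,k}$, up to terms that depend on only one index. The filter annihilates such terms. Its autocorrelation is the unit impulse minus the sequence $\rho$, where $\rho_l=|l|/n^2$ for $0<|l|\le n$, $\rho_0=-1/n$, and $\rho_l=0$ otherwise. Since $A_0=0$, we obtain
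\[
\tilde A_\infty=\sum_l\rho_lA_l\ge0,\qquad \tilde A_j=A_j+\sum_l(\rho_l-\rho_{l-j})A_l,
\]
and the same formulas hold for $B$. By Step 3 these numbers are bounded uniformly in $j$ and $n$. For fixed $j$, we have $\sum_l|\rho_l-\rho_{l-j}|\to0$ as $n\to\infty$, so $\tilde A_j\to A_j\ge0$ and $\tilde B_j\to B_j\ge0$. By dominated convergence, the left side of (\ref{last}) has nonnegative lower limit.

On the right side, $\tilde u^k-\tilde u^{k-1}=e_k-(u^{k-1}-u^{k-n-1})/n\to e_k$. Hence $e_k=0$, and
\[
r=\lambda^{-1}\ip{\Delta_k-\beta\Delta_{k-1}}{\Delta_k}\ge(1-\beta)\|\Delta_k\|^2/\lambda>0 .
\]
Since $a,b\ge0$ by (\ref{small}), this contradicts (\ref{abr}). \qed

\end{document}
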